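\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{opr}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{const}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bF}{\mathbb F}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ho}{\operatorname{Ho}}
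\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\PSect}{\mathsf{PSect}}
\newcommand{\DSect}{\mathsf{DSect}}

\title{Derived sections and resolutions:\\ a proof by deformation of the bar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Algebras as sections}

A commutative algebra in a symmetric monoidal category $\cM$ can be recorded as a section of a Grothendieck opfibration $\cM^\otimes\to\mathbf{Fin}_*$. When $\cM$ has weak equivalences, one wants sections that respect composition only up to coherent homotopy. Taking Segal's $\Gamma$-spaces \cite{SEG} as a model, Balzin \cite{BAL} defined such objects for any opfibration $\cE\to\cC$ with weak equivalences in its fibres. A \emph{presection} $A$ assigns an object of $\cE(c_n)$ to each chain $c_0\to\dots\to c_n$, compatibly with the simplicial operators. An arrow $f:c\to c'$ then yields a span
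\[
f_!A(c)\longleftarrow A(c\to c')\longrightarrow A(c').
\]
One calls $A$ a \emph{derived section} if these left legs, and their analogues for longer chains, are weak equivalences.

In the motivating example the functors $f_!$ are tensor products, and do not preserve colimits. The assumption made in \cite{BAL} is only that the fibres have a well-behaved geometric realisation, with which the $f_!$ are laxly compatible. Such a family is a \emph{homotopical $\Delta$-opfibration}.

\subsection*{Resolutions}

A \emph{resolution} is an opfibration of small categories whose fibres have contractible nerves. We give a short proof of the main theorem of \cite{BAL}, stated there as Theorem 5.3.

\begin{introthm}[Theorem \ref{main}]
If $\cE\to\cC$ is a homotopical $\Delta$-opfibration and $F:\cD\to\cC$ is a resolution, then
\[
\bF^*:\Ho\DSect(\cC,\cE)\longrightarrow\Ho\DSect(\cD,F^*\cE)
\]
is full and faithful.
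\end{introthm}

We also recover the accompanying description of the essential image, under the same additional hypothesis as in \cite{BAL} (Theorem \ref{image}).

Balzin later treated families of model categories, with a modified notion of presection and a wider class of resolutions \cite{BAL2}. In that setting the theorem can be proved directly, or by comparing derived sections with $\infty$-categorical ones and applying the Key Lemma of Hinich \cite{HIN}. Both routes use model structures on the fibres, which are not assumed here.

\subsection*{Deforming the bar construction}

We keep the two bar constructions of \cite[Section 4]{BAL}, the maps comparing them, and the plan of using them to invert $\bF^*$ on morphisms. The difficulty is then to show that the augmentation
\[
\Bigl|\,[m]\mapsto\coprod_{e_0\to\dots\to e_m,\ Fe_m\to c_0}
A(Fe_0\to\dots\to Fe_m\to c_0\to\dots\to c_n)\Bigr|
\longrightarrow A(c_0\to\dots\to c_n)
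\]
is a weak equivalence. In \cite[Section 5.1]{BAL} this is proved for derived $A$. The proof introduces transition structures, attaches to each a span of bisimplicial objects, and analyses both legs using earlier lemmas on split augmentations, terminal objects and degeneracies. The case $F=\id$ needs a preliminary argument of its own.

We replace all of this by one explicit homotopy. Push the last few $e_i$ into the fibre over $c_0$ along opCartesian arrows. The effect on the chain in $\cC$ is to replace the corresponding $Fe_i$ by $c_0$. This is a simplicial operator, so it acts on every presection. The resulting maps deform the simplicial object above onto the nerve of the fibre with \emph{constant} coefficients (Proposition \ref{key}). The derived section condition plays no part, and $F=\id$ is a special case. The comparison maps are therefore defined on the whole homotopy category of presections, and the theorem follows by naturality.

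On indexing sets, our homotopy is the familiar one attached to a natural transformation \cite{SEG68}. For $F=\id$ it is the contraction by an extra degeneracy \cite[Section 4.5]{RIEHL}. What we add is the observation that it lifts to the coefficients for every opfibration $F$.

We also prove a fact used without proof in \cite[Corollary 4.12]{BAL}, namely that $\Ho\DSect$ is a full subcategory of $\Ho\PSect$. This is not formal, since a zigzag between derived sections may pass through other presections. Our argument is a version of the homotopy calculus of fractions \cite{BROWN,DK,WEISS}. For categories with a realisation functor, such a calculus was developed by Rodr\'iguez Gonz\'alez \cite{RG2}. None of the results mentioned in this introduction is assumed below.

\subsection*{Organisation of the paper}

Section 1 contains two general facts about realisation. Section 2 recalls derived sections, and Section 3 the bar constructions. In Section 4 we write down the homotopy, deduce the main theorem, and then determine the essential image.

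\section{Generalities on realisation}

Here we recall the axioms imposed on the fibres and draw two consequences from them. One concerns simplicial homotopies, and the other morphisms in the localisation.

\subsection{Homotopical $\Delta$-categories}

\begin{ntn}
For a set $K$ and an object $x$, let $K\cdot x$ be the coproduct of copies of $x$ indexed by $K$. For a simplicial set $K$ and a simplicial object $X$, put $(K\cdot X)_m=K_m\cdot X_m$. Objects are identified with constant simplicial objects. A simplicial homotopy is a map $\Delta^1\cdot X\to Y$. Localisations at weak equivalences are denoted by $\Ho$ and formed in a sufficiently large universe.
\end{ntn}

A \emph{$\Delta$-structure} on $\cM$ is a functor $\Delta\times\cM\to\cM$, $([n],x)\mapsto\Delta^n\otimes x$, with natural maps $\Delta^n\otimes x\to\Delta^n\otimes(\Delta^n\otimes x)$ and natural isomorphisms $\Delta^0\otimes x\cong x$ that are coassociative and counital. Suppose that $\cM$ is cocomplete and each $\Delta^n\otimes-$ preserves colimits. For a simplicial object $X$ and a simplicial set $K$ one then puts
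\[
|X|=\int^{[n]}\Delta^n\otimes X_n,\qquad K\otimes x=|K\cdot x|.
\]
The realisation functor $|-|$ preserves colimits, and $|x|\cong x$ for constant $x$.

\begin{opr}[{\cite[Definition 1.21]{BAL}}]
Such an $\cM$ is a \emph{homotopical $\Delta$-category} if it has a subcategory of weak equivalences that contains the isomorphisms, satisfies two-out-of-six (hence two-out-of-three), and has the following properties.
\begin{itemize}
\item[(H1)] Small coproducts and realisation preserve termwise weak equivalences.
\item[(H2)] $K\otimes x$ preserves weak equivalences in each variable.
\item[(H3)] For every bisimplicial object $Y$, the natural map from the realisation of the diagonal of $Y$ to $\bigl|[k]\mapsto|Y_{k,\bullet}|\bigr|$ is a weak equivalence.
\end{itemize}
The definition in \cite{BAL} has one more axiom, on $(K\times K')\otimes x$, which we do not need.
\end{opr}

The next lemma is standard; compare \cite[Proposition 1.26]{BAL} and \cite[Section 1]{RG1}.

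\begin{lemma}\label{retract}
Let $\sigma:X\to Y$ and $\rho:Y\to X$ be maps of simplicial objects in a homotopical $\Delta$-category. If $\rho\sigma=\id$ and there is a simplicial homotopy $H$ from $\id$ to $\sigma\rho$, then $|\sigma|$ and $|\rho|$ are weak equivalences.
\end{lemma}

\begin{proof}
The object $\Delta^1\cdot Y$ is the diagonal of $([k],[l])\mapsto\Delta^1_l\cdot Y_k$, whose iterated realisation is $|[k]\mapsto\Delta^1\otimes Y_k|$. By (H1)--(H3), the projection $|\Delta^1\cdot Y|\to|Y|$ is a weak equivalence. Hence so are the two end inclusions, then $|H|$, and then $|\sigma\rho|$. Apply two-out-of-six to $|\sigma|,|\rho|,|\sigma|$.
\end{proof}

\subsection{Cospans}

Call a full subcategory \emph{closed under weak equivalences} if it contains both ends of a weak equivalence whenever it contains one.

\begin{prop}\label{cospans}
If $\cM_0$ is a full subcategory of a homotopical $\Delta$-category $\cM$, closed under weak equivalences, then $\Ho\cM_0\to\Ho\cM$ is full and faithful.
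\end{prop}

\begin{proof}
For a span $x\xleftarrow{w}y\xrightarrow{f}p$ with $w$ a weak equivalence, put
\[
\Cyl(w,f)=x\sqcup_y(\Delta^1\otimes y)\sqcup_y p,
\]
attaching $x$ along the end $i_0:y\to\Delta^1\otimes y$ and $p$ along the end $i_1$. The inclusion of $p$ is a weak equivalence. Indeed, $\Cyl(w,f)$ is the realisation of $x\sqcup_y(\Delta^1\cdot y)\sqcup_y p$, whose terms are coproducts of $x$, $p$ and copies of $y$. By (H1) we may thus assume $w=\id$. Then $\max:\Delta^1\times\Delta^1\to\Delta^1$ deforms this simplicial object onto $p$, and Lemma \ref{retract} applies.

Fix $z\in\cM_0$. Consider the cospans $x\xrightarrow{f}p\xleftarrow{s}z$ with $s$ a weak equivalence, and the maps between them under $x$ and $z$. Let $L(x)$ be the set of connected components of this category. Precomposition makes $L$ a presheaf on $\cM$. We claim that it inverts every weak equivalence $w:y\to x$. Define
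\[
w_*:L(y)\to L(x),\qquad (f,s)\mapsto\bigl(x\to\Cyl(w,f)\leftarrow p\xleftarrow{s}z\bigr).
\]
For a cospan $(g,s)$ from $x$, the projection $\Cyl(w,gw)\to p$ shows that $w_*w^*(g,s)=(g,s)$. So $w^*$ is injective for every weak equivalence $w$. In particular $i_0^*$ is injective. Both $i_0^*$ and $i_1^*$ are left inverses of the map induced by the projection $\Delta^1\otimes y\to y$, so that map is bijective and $i_0^*=i_1^*$. The maps $y\to x\to\Cyl(w,f)$ and $y\to p\to\Cyl(w,f)$ are the two ends of a map from $\Delta^1\otimes y$. Hence $w^*w_*=\id$, which proves the claim.

Thus $L$ is a presheaf on $\Ho\cM$, and we have natural maps
\[
L(x)\rightleftarrows\Ho\cM(x,z),\qquad (f,s)\mapsto s^{-1}f,\qquad g\mapsto g^*(\id_z,\id_z).
\]
The first sends $g^*(\id_z,\id_z)$ to $g$, by naturality. Also $s^*(\id_p,s)=(s,s)=(\id_z,\id_z)$ in $L(z)$, so the second sends $s^{-1}f$ to $f^*(\id_p,s)=(f,s)$. They are therefore inverse bijections. For $x\in\cM_0$ all our cospans lie in $\cM_0$, and this paragraph applies equally to the restriction of $L$ to $\cM_0$. So $(f,s)\mapsto s^{-1}f$ also identifies $L(x)$ with $\Ho\cM_0(x,z)$.
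\end{proof}

\section{Derived sections}

The definitions in this section are those of \cite[Sections 2 and 3]{BAL}, written out in the form we use. Base categories are small.

\subsection{Homotopical $\Delta$-opfibrations}

Let $\cE\to\cC$ be an opfibration, with transition functors $f_!:\cE(a)\to\cE(b)$ for $f:a\to b$. Its \emph{transpose} is the fibration $\cE^\top\to\cC^\op$ with the same fibres in which an arrow from $x\in\cE(b)$ to $y\in\cE(a)$ over $f$ is an arrow $x\to f_!y$ of $\cE(b)$. The identity of $f_!y$ gives a Cartesian arrow $f_!y\to y$.

\begin{opr}
A \emph{homotopical $\Delta$-opfibration} is an opfibration $\cE\to\cC$ with
\begin{itemize}
\item weak equivalences in each fibre, preserved by all the $f_!$, and
\item a $\Delta$-structure on $\cE^\top$ whose functors $\Delta^n\otimes-$ commute with the projection to $\cC^\op$ and whose structure maps lie in the fibres,
\end{itemize}
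such that each fibre is a homotopical $\Delta$-category. An arrow $x\to y$ of $\cE^\top$ over $f$ is \emph{weakly Cartesian} if $x\to f_!y$ is a weak equivalence.
\end{opr}

This structure pulls back along any functor $\cD\to\cC$. From now on we fix a homotopical $\Delta$-opfibration $\cE\to\cC$.

\subsection{Presections}

The \emph{simplicial replacement} $\bC$ of $\cC$ has as objects the chains $\bc=(c_0\to\dots\to c_n)$, viewed as functors $[n]\to\cC$. It has one arrow $\bc\to\bc\theta$ for each monotone map $\theta:[k]\to[n]$.

\begin{opr}
A \emph{presection} is a functor $A:\bC\to\cE^\top$ such that $A(\bc)\in\cE(c_n)$ and each $\theta^*:A(\bc)\to A(\bc\theta)$ lies over $c_{\theta(k)}\to c_n$. It is a \emph{derived section} if $\theta^*$ is weakly Cartesian whenever $\theta$ is the inclusion of an initial segment. Morphisms are fibrewise natural transformations, and weak equivalences are defined at each $\bc$. The resulting categories are denoted $\DSect(\cC,\cE)\subset\PSect(\cC,\cE)$.
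\end{opr}

Note that $\theta^*$ is an arrow of the fibre $\cE(c_n)$ when $\theta(k)=n$.

\begin{lemma}\label{pointwise}
$\PSect(\cC,\cE)$ is a homotopical $\Delta$-category, with colimits and realisations computed at each $\bc$. The functor $\Ho\DSect(\cC,\cE)\to\Ho\PSect(\cC,\cE)$ is full and faithful.
\end{lemma}

\begin{proof}
Given a small diagram of presections $A_i$, let $A(\bc)$ be the colimit of the $A_i(\bc)$ in $\cE(c_n)$. An arrow $A(\bc)\to y$ over $f$ is an arrow $A(\bc)\to f_!y$ in this fibre, so it amounts to a compatible family of arrows $A_i(\bc)\to y$ over $f$. The composites $A_i(\bc)\to A_i(\bc\theta)\to A(\bc\theta)$ therefore make $A$ a presection, and it is the colimit of the $A_i$. Define $\Delta^n\otimes A$ by composing $A$ with the endofunctor $\Delta^n\otimes-$ of $\cE^\top$. All the axioms now hold because they hold at each $\bc$.

Since the $f_!$ preserve weak equivalences, two-out-of-three shows that derived sections are closed under weak equivalences. Apply Proposition \ref{cospans}.
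\end{proof}

A functor $F:\cD\to\cC$ induces $\bF^*:\PSect(\cC,\cE)\to\PSect(\cD,F^*\cE)$, given by $\bF^*A(\bd)=A(F\bd)$. It preserves weak equivalences, derived sections, colimits and realisations.

\section{Bar constructions}

In this section $F:\cD\to\cC$ is any functor. We define functors $Q$ and $P$, written $A\mapsto A^{\bF}$ and $\bF_!$ in \cite{BAL}, and the maps that relate them.

\subsection{The two functors}

Let $\bc:[n]\to\cC$ be a chain. An $m$-simplex $\be$ of the nerve $N(F/c_0)$ consists of a chain $\underline{\be}=(e_0\to\dots\to e_m)$ in $\cD$ and an arrow $Fe_m\to c_0$. Write
\[
\be*\bc=(Fe_0\to\dots\to Fe_m\to c_0\to\dots\to c_n),
\]
a functor on the ordinal sum $[m]*[n]$, and let $u:Fe_m\to c_n$ be the composite arrow.

\begin{const}
For presections $A$ on $\cC$ and $S$ on $\cD$, put
\[
Q_mA(\bc)=\coprod_{\be\in N_m(F/c_0)}A(\be*\bc),\qquad
P_mS(\bc)=\coprod_{\be\in N_m(F/c_0)}u_!S(\underline{\be}).
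\]
Given $\varphi:[m']\to[m]$ and $\theta:[n']\to[n]$, let $\be'$ be the image of $\be\varphi$ under $F/c_0\to F/c_{\theta(0)}$. Then $\be'*\bc\theta=(\be*\bc)(\varphi*\theta)$. The pair $(\varphi,\theta)$ acts by mapping the summand $\be$ to the summand $\be'$. For $Q$ it does so by $(\varphi*\theta)^*$. For $P$ it does so by the unique arrow over $c_{\theta(n')}\to c_n$ completing the square
\[
\begin{CD}
u_!S(\underline{\be}) @>>> u'_!S(\underline{\be}\varphi)\\
@VVV @VVV\\
S(\underline{\be}) @>{\varphi^*}>> S(\underline{\be}\varphi)
\end{CD}
\]
in $\cE^\top$, whose vertical arrows are Cartesian. Uniqueness makes this action functorial. So $Q_\bullet A$ and $P_\bullet S$ are simplicial objects of $\PSect(\cC,\cE)$, and we define
\[
QA=|Q_\bullet A|,\qquad PS=|P_\bullet S|.
\]
Both functors preserve weak equivalences, by (H1) and because each $u_!$ does.
\end{const}

\subsection{Comparison maps}

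Restrict $A(\be*\bc)$ to the final segment $\bc$, and to the initial segment $F\underline{\be}$. This gives arrows
\[
A(\bc)\longleftarrow A(\be*\bc)\longrightarrow u_!A(F\underline{\be})
\]
in $\cE(c_n)$. They commute with the action of each $(\varphi,\theta)$, since the two segment inclusions commute with $\varphi*\theta$. We obtain natural maps
\[
A\xleftarrow{\ \epsilon\ }QA\xrightarrow{\ \kappa\ }P\bF^*A.
\]
If $A$ is a derived section, then $\kappa$ is a weak equivalence on each summand, and so is a weak equivalence by (H1).

Write $\bar Q$ and $\bar\epsilon$ for $Q$ and $\epsilon$ formed with $\id_\cD$ and $F^*\cE$ in place of $F$ and $\cE$. For a chain $\bd$ in $\cD$, reindexing along $\cD/d_0\to F/Fd_0$ gives two more natural maps,
\[
\iota:\bar Q\bF^*A\to\bF^*QA,\qquad \eta:\bar QS\to\bF^*PS.
\]
On the summand $\be\in N_m(\cD/d_0)$, the map $\iota$ is the identity of $A(F(\be*\bd))$, and $\eta$ is the restriction $S(\be*\bd)\to u_!S(\underline{\be})$ to the initial segment. Comparing summands gives
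\begin{equation}\label{compat}
\bF^*\epsilon_A\circ\iota_A=\bar\epsilon_{\bF^*A},\qquad
\bF^*\kappa_A\circ\iota_A=\eta_{\bF^*A}.
\end{equation}

\section{Pull-back along a resolution}

Now let $F:\cD\to\cC$ be a resolution, that is, an opfibration for which each nerve $N\cD(c)$ is weakly equivalent to a point. The identity of $\cD$ is an example. Our aim is the following result.

\begin{thm}\label{main}
The functor $\bF^*:\Ho\DSect(\cC,\cE)\to\Ho\DSect(\cD,F^*\cE)$ is full and faithful.
\end{thm}

Section 4.1 proves it. Section 4.2 is a complement and is not needed for the proof.

\subsection{Full faithfulness}

\begin{prop}\label{key}
For every presection $A$, the map $\epsilon:QA\to A$ is a weak equivalence.
\end{prop}

\begin{proof}
Fix $\bc:[n]\to\cC$. Regard $\cD(c_0)$ as the full subcategory of $F/c_0$ on the objects $(x,\id)$. For each object $(x,v:Fx\to c_0)$ choose an opCartesian arrow out of $x$ over $v$, taking the identity when $v=\id$. These arrows define a retraction $r:F/c_0\to\cD(c_0)$ and a natural transformation $\tau:\id\to r$.

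Let $j:[n]\to[m]*[n]$ be the inclusion, and $\pi:[m]*[n]\to[n]$ its retraction sending $[m]$ to $0$. If $\be$ lies in $\cD(c_0)$, then $\be*\bc=\bc\pi$. Define simplicial maps
\[
N\cD(c_0)\cdot A(\bc)\xrightarrow{\ \sigma\ }Q_\bullet A(\bc)\xrightarrow{\ \rho\ }N\cD(c_0)\cdot A(\bc)
\]
as follows: $\sigma$ sends the summand $\be$ to the summand $\be$ by $\pi^*$, and $\rho$ sends the summand $\be$ to the summand $r\be$ by $j^*$. Then $\rho\sigma=\id$.

Let $t:[m]\to[1]$ be an $m$-simplex of $\Delta^1$. View $\tau$ as a functor $(F/c_0)\times[1]\to F/c_0$ and put $\be^t=\tau\circ(\be,t)$. Thus $\be^t$ arises from $\be$ by applying $r$ to the vertices $i$ with $t(i)=1$. Define a monotone map $\psi_t:[m]*[n]\to[m]*[n]$ by
\[
\psi_t(i)=\begin{cases} j(0)&\text{if $i\in[m]$ and $t(i)=1$,}\\ i&\text{otherwise.}\end{cases}
\]
The components of $\tau$ lie over the given arrows $Fe_i\to c_0$, and $r$ takes values in the fibre over $c_0$. Therefore
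\[
\be^t*\bc=(\be*\bc)\psi_t.
\]
As $\psi_t$ fixes the last vertex, $\psi_t^*:A(\be*\bc)\to A(\be^t*\bc)$ is an arrow of $\cE(c_n)$. Using it to map the summand $(t,\be)$ to the summand $\be^t$, we get
\[
H:\Delta^1\cdot Q_\bullet A(\bc)\longrightarrow Q_\bullet A(\bc).
\]
This map is simplicial, because for every $\varphi:[m']\to[m]$ we have
\[
\be^t\varphi=(\be\varphi)^{t\varphi},\qquad \psi_t\circ(\varphi*\id)=(\varphi*\id)\circ\psi_{t\varphi}.
\]
At $t=0$ it is the identity. At $t=1$ we have $\be^t=r\be$ and $\psi_t=j\pi$, so it is $\sigma\rho$.

By Lemma \ref{retract}, $|\rho|$ is a weak equivalence. The component of $\epsilon$ at $\bc$ is $|\rho|$ followed by the projection $N\cD(c_0)\otimes A(\bc)\to A(\bc)$, which is a weak equivalence by (H2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{pointwise}, for $\cC$ and for $\cD$, we may compute morphisms in the homotopy categories of presections. There $\epsilon$ and $\bar\epsilon$ are invertible, by Proposition \ref{key} for $F$ and for $\id_\cD$. So we have natural transformations
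\[
\alpha=\kappa\epsilon^{-1}:\id\to P\bF^*,\qquad \beta=\eta\bar\epsilon^{\,-1}:\id\to\bF^*P,
\]
and $\bF^*\alpha_A=\beta_{\bF^*A}$ by \eqref{compat}. Let $A$ and $B$ be derived sections on $\cC$. Then $\alpha_B$ is invertible, since $\kappa_B$ is. For $g:\bF^*A\to\bF^*B$ put
\[
g^\flat=\alpha_B^{-1}\circ Pg\circ\alpha_A:A\to B.
\]
Naturality of $\alpha$ gives $(\bF^*h)^\flat=h$ for every $h:A\to B$. Naturality of $\beta$ gives
\[
\bF^*(g^\flat)=\beta_{\bF^*B}^{-1}\circ\bF^*Pg\circ\beta_{\bF^*A}=g.
\]
Hence $\bF^*$ is bijective on morphisms from $A$ to $B$.
\end{proof}

\subsection{The essential image}

We recall two notions from \cite[Section 5]{BAL}. Let $\bD(c)$ be the simplicial replacement of the fibre $\cD(c)$.

\begin{opr}
A presection $S$ on $\cD$ is \emph{locally constant} if it sends every arrow of every $\bD(c)$ to a weak equivalence. The opfibration $\cE$ is \emph{$F$-special} if, for every chain $\bd:[n]\to\cD$ and every functor $X:\bD(Fd_0)\to\cE(Fd_n)$ sending all arrows to weak equivalences, the map
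\[
X(d_0)\longrightarrow\Bigl|[k]\mapsto\coprod_{\bx\in N_k\cD(Fd_0)}X(\bx)\Bigr|
\]
is a weak equivalence.
\end{opr}

\begin{thm}[{\cite[Theorem 5.4]{BAL}}]\label{image}
If $\cE$ is $F$-special, then $\bF^*$ is an equivalence from $\Ho\DSect(\cC,\cE)$ to the localisation of the category of locally constant derived sections on $\cD$.
\end{thm}

The last step in the proof of the following lemma is the usual cofinality argument \cite{BK,Q}.

\begin{lemma}\label{unit}
If $\cE$ is $F$-special and $S$ is a locally constant derived section, then $\eta:\bar QS\to\bF^*PS$ is a weak equivalence.
\end{lemma}

\begin{proof}
Fix $\bd$, put $\bc=F\bd$, and let $f:c_0\to c_n$ be the composite. Define a functor $R:\cD(c_0)\to\cE(c_n)$ by
\[
R(x)=\Bigl|[m]\mapsto\coprod_{\be\in N_m(\cD/x)}u_!S(\underline{\be})\Bigr|,
\]
with $u$ the composite $Fe_m\to c_0\to c_n$. The component of $\eta$ at $\bd$ factors as
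\begin{equation}\label{three}
\bar QS(\bd)\longrightarrow R(d_0)\longrightarrow\Bigl|[k]\mapsto\coprod_{\bx\in N_k\cD(c_0)}R(x_0)\Bigr|\longrightarrow PS(\bc).
\end{equation}
The first map is restriction to initial segments. It is a weak equivalence because $S$ is derived. The same holds for $\bar QS(\by)\to R(y_0)$ whenever $\by$ is a chain whose composite lies over $f$.

The second map is a weak equivalence by speciality, once we know that $R$ sends each arrow $x\to x'$ of $\cD(c_0)$ to a weak equivalence. Choose $x'\to x''$ over $f$, and put $\by=(x\to x'\to x'')$ and $\by'=(x'\to x'')$. There is a commutative diagram
\[
\begin{CD}
R(x) @<<< \bar QS(\by) @>{\bar\epsilon}>> S(\by) @>>> f_!S(x\to x')\\
@VVV @VVV @VVV @VVV\\
R(x') @<<< \bar QS(\by') @>{\bar\epsilon}>> S(\by') @>>> f_!S(x').
\end{CD}
\]
Its horizontal maps are weak equivalences, by Proposition \ref{key} and because $S$ is derived. So is the right vertical map, by local constancy. Hence so is the left one.

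The source of the third map in \eqref{three} is the iterated realisation of
\[
Y_{k,m}=\coprod_{\bx\in N_k\cD(c_0)}\ \coprod_{\be\in N_m(\cD/x_0)}u_!S(\underline{\be})
=\coprod_{\be\in N_m(F/c_0)}N_k\bigl(e_m\backslash\cD(c_0)\bigr)\cdot u_!S(\underline{\be}).
\]
Here $e_m\backslash\cD(c_0)$ is the category of arrows in $F/c_0$ from the last vertex of $\be$ to objects of $\cD(c_0)$. The opCartesian arrow is initial in it, so its nerve is contractible. By (H1) and (H2), each $|Y_{\bullet,m}|\to P_mS(\bc)$ is a weak equivalence, and this remains true after realising in $m$. By (H3), both orders of realisation are naturally weakly equivalent to the realisation of the diagonal. So the third map is a weak equivalence as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{image}]
Let $A$ be a derived section on $\cC$. Each degeneracy $A(c)\to A(c=\dots=c)$ is a section of restriction to the first vertex, hence a weak equivalence. The maps $\theta^*$ between constant chains commute with these degeneracies, so $\bF^*A$ is locally constant. Locally constant derived sections are closed under weak equivalences, so full faithfulness follows from Theorem \ref{main} and Proposition \ref{cospans}.

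If $S$ is a locally constant derived section, Proposition \ref{key} and Lemma \ref{unit} give weak equivalences $S\leftarrow\bar QS\to\bF^*PS$. All three terms are therefore locally constant derived sections. Every chain in $\cC$ lifts to $\cD$, since $F$ is an opfibration with non-empty fibres. Hence $PS$ is itself a derived section, and $S$ is in the essential image.
\end{proof}

\end{document}
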